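\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\seek}{\mathsf{seek}}
\newcommand{\found}{\mathsf{found}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\md}{\mathsf{mid}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}

\title{Stability and Unambiguous Separation\\ for Automata with Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

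\begin{abstract}
Colcombet conjectured that two disjoint languages of nondeterministic register automata can always be separated by an unambiguous automaton. We show that the answer depends on the data domain, and that the dividing line is model-theoretic stability. For orbit-finite automata, separation is possible over every stable $\omega$-categorical structure, including vector spaces over finite fields. It fails over every unstable one in which $n$ atoms define subexponentially many elements. In particular it fails over the ordered rationals, already for two automata with one register and no guessing. The main tool for the positive result is a compact, orbit-finite space of infinitary invariants, in which a deterministic machine can search without making arbitrary choices.
\end{abstract}

\section{Introduction}

Register automata~\cite{KF} read words over an infinite alphabet and remember finitely many letters at a time. They cannot be determinised, and their languages are not closed under complement. It is therefore natural to ask how much nondeterminism is needed to tell two disjoint languages apart. In this paper we study that question for arbitrary $\omega$-categorical data domains.

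\topic{Atoms}
Data values, or \emph{atoms}, come from a fixed structure $\A$ whose relations the automaton can test. The usual choices are a pure set and the ordered rationals, but graphs, equivalence relations and vector spaces are possible too. Orbit-finite automata~\cite{BKL} treat all of these alike. They include register automata that may guess the contents of their registers.

\topic{Unambiguity}
An automaton is \emph{unambiguous} if no word has two accepting runs. Consider the words whose last letter also occurs earlier. No deterministic automaton recognises them, but an unambiguous one can guess the last letter and wait for its first occurrence. Colcombet~\cite{Col12,Col15} proposed that this is typical: whenever two register automata have disjoint languages, some unambiguous automaton accepts all words of the first and no word of the second. The statement is listed as open in~\cite{Pio}.

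\topic{Stability}
A structure is \emph{stable} if none of its definable relations orders an infinite sequence. Pure sets and vector spaces over finite fields are stable. The ordered rationals and the random graph are not.

\topic{Hulls}
Our starting point is a method of Parrow, Borgstr\"om, Eriksson, Gutkovas and Weber~\cite[Sections~3.2 and~3.3]{PBEGW}. They replace a formula distinguishing two states by the conjunction of a whole orbit of such formulas. Infinitely many names occur in this \emph{hull}, yet its support is bounded by that of the first state. They also remove the arbitrary choice of a formula by conjoining all the candidates. We use both steps. The first turns a run of one automaton into an invariant of bounded support for the other. The second lets a machine search for such an invariant without choosing between symmetric alternatives.

\topic{Contributions}
We prove that unambiguous separation is possible over every stable $\omega$-categorical structure and every orbit-finite alphabet. The separator is in fact decided by a deterministic machine that visits each position a bounded number of times. The proof needs no least supports and no description of the structure beyond stability.

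We prove a converse for structures with \emph{small closures}, a condition met by all structures with least supports. Every unstable structure of this kind has two disjoint languages that cannot be separated. Thus the conjecture is false over the ordered rationals and over the random graph. Among structures with small closures it holds exactly for the stable ones.

\topic{Exposition}
Section~\ref{sec:background} recalls orbit-finite sets. Section~\ref{sec:claims} states the results and constructs the space of invariants. Section~\ref{sec:chains} introduces the machines, and Section~\ref{sec:stable} proves the positive result. Section~\ref{sec:unstable} contains the counterexamples. Applications and related work follow in Sections~\ref{sec:applications} and~\ref{sec:related}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Background on orbit-finite sets}\label{sec:background}

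Fix a countably infinite $\omega$-categorical structure $\A$. We consider sets on which its automorphism group acts. A set $S$ of atoms \emph{supports} an object if every automorphism fixing $S$ pointwise fixes the object. An object is \emph{equivariant} if it has empty support. A set is \emph{orbit-finite} if it has finitely many orbits and each element has a finite support.

We use the following standard facts~\cite{BKL,Boj}. Orbit-finite sets are countable. They are closed under finite products and unions, equivariant subsets and equivariant images. A finite set of atoms supports only finitely many elements of an orbit-finite set.

\begin{lem}\label{lem:konig}
Let $T$ be an equivariant, prefix-closed set of finite sequences, with finitely many orbits of each length. If $T$ contains arbitrarily long sequences, then some infinite sequence has all its prefixes in $T$.
\end{lem}
\begin{proof}
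By K\"onig's lemma the tree of orbits has an infinite branch. By equivariance, every member of an orbit on this branch extends to a member of the next orbit.
\end{proof}

A \emph{ladder} for a relation $R\subseteq X\times Y$ consists of elements $x_1,x_2,\dots$ and $y_1,y_2,\dots$ such that $R(x_i,y_j)$ holds iff $i\le j$. The structure $\A$ is \emph{stable} if no equivariant relation between orbit-finite sets has an infinite ladder. By Lemma~\ref{lem:konig} each such relation then has a bound on the length of its ladders. This is the usual notion, since each orbit is an equivariant image of a definable set of tuples.

We say that $\A$ has \emph{small closures} if, for each orbit-finite set $X$, a set of $n$ atoms supports at most $2^{o(n)}$ elements of $X$. This holds if every finitely supported object has a least support. Indeed, the least supports of elements of $X$ then have size at most some $d$, and sets of that size support boundedly many elements of $X$. The count is therefore $O(n^d)$.

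\section{Automata and their invariants}\label{sec:claims}

\subsection{Basic definitions}

\begin{defi}
An \emph{automaton} has an orbit-finite alphabet, an orbit-finite set of states, an equivariant transition relation, and equivariant sets of initial and final states. A language \emph{separates} $K$ from $L$ if it includes $K$ and is disjoint from $L$. The structure $\A$ has the \emph{separation property} if, for all automata $A$ and $B$ with disjoint languages, the language of some unambiguous automaton separates $L(A)$ from $L(B)$.
\end{defi}

Register automata are the case where a state is a label together with a tuple of atoms. Our results are the following.

\begin{thm}\label{thm:stable}
If $\A$ is stable, then it has the separation property. The separator can be chosen so that its complement is also recognised by an unambiguous automaton.
\end{thm}

\begin{thm}\label{thm:unstable}
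If $\A$ is unstable and has small closures, then it does not have the separation property.
\end{thm}

Until the end of Section~\ref{sec:stable} we assume that $\A$ is stable, and fix automata $A$ and $B$ with disjoint languages. Let $\Omega$ be the set of states of $B$. Let $\mathit{Init}$ be its initial states and $\mathit{Rej}$ its non-final states. Write $E_\sigma$ for its transition relation on the letter $\sigma$, and $E[h]$ for the image of a set $h$ under a relation $E$.

\subsection{Hulls and limits}

For a state $p$ of $A$, let $H_p$ be the union, over all words leading $A$ from an initial state to $p$, of the sets of states that $B$ reaches on these words. This union plays the role of the hull. The words may mention all atoms, but the map $p\mapsto H_p$ is equivariant, so the sets $H_p$ form an orbit-finite family. Directly from the definition and from disjointness we get:
\begin{equation}\label{eq:hull}
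\begin{array}{ll}
\mathit{Init}\subseteq H_p & \text{if $p$ is initial},\\
E_\sigma[H_p]\subseteq H_{p'} & \text{if $p\trans{\sigma}p'$},\\
H_p\subseteq \mathit{Rej} & \text{if $p$ is final}.
\end{array}
\end{equation}

Give the power set of a set $X$ the product topology. Thus $h$ is in the closure of a family if on every finite subset of $X$ it agrees with a member of the family. The next lemma is the classical definability of types~\cite[Chapter~1]{Pillay}; we include the proof.

\begin{lem}\label{lem:majority}
Let $\mathcal G$ be an orbit-finite family of subsets of an orbit-finite set. There is $N$ such that every $h$ in the closure of a subfamily $\mathcal F\subseteq\mathcal G$ is the pointwise majority of $2N-1$ members of $\mathcal F$. In particular, $h$ includes the intersection of finitely many members of $\mathcal F$, and the closure of $\mathcal G$ is orbit-finite.
\end{lem}
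\begin{proof}
Take $N$ so that neither membership nor non-membership has a ladder of length $N$. Choose $h_1,\dots,h_{2N-1}\in\mathcal F$ in turn. After choosing $h_j$, consider each $J\subseteq\{1,\dots,j\}$ that contains $j$. Record a point outside $h$ and inside all $h_l$ with $l\in J$, if there is one. Likewise record a point inside $h$ and outside all these $h_l$, if there is one. Choose $h_{j+1}$ to agree with $h$ on all points recorded so far.

Suppose that a point outside $h$ lies in $h_{l_1},\dots,h_{l_N}$, where $l_1<\dots<l_N$. Then for each $j$ a point outside $h$ was recorded for $\{l_1,\dots,l_j\}$, and it lies in $h_{l_i}$ iff $i\le j$. This is a ladder, which is impossible. Symmetrically, no point of $h$ is missing from $N$ of the chosen sets. So $h$ is their majority. Finally, majority is an equivariant function on $\mathcal G^{2N-1}$.
\end{proof}

\begin{defi}
Let $\HH$ be the closure of the family consisting of the sets $H_p$, $\mathit{Init}$, $\mathit{Rej}$ and their complements. For $r\ge1$ put $\Omega_r=\Omega\times\{1,\dots,r\}$ and $\HH_r=\HH^r$. We view a member of $\HH_r$ as a subset of $\Omega_r$ and call it a \emph{claim of width $r$}.
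\end{defi}

Each $\HH_r$ is compact, orbit-finite and closed under complement. We identify $\Omega_{r+r'}$ with the disjoint union $\Omega_r\sqcup\Omega_{r'}$, so that claims $h$ and $h'$ combine into a claim $h\sqcup h'$.

\subsection{Ranks and types}

Let $X$ be a compact Hausdorff orbit-finite space on which automorphisms act by homeomorphisms. Put $X^{(0)}=X$, and obtain $X^{(k+1)}$ from $X^{(k)}$ by deleting its isolated points. A nonempty countable compact Hausdorff space has an isolated point, and the sets $X^{(k)}$ are equivariant. Hence they become empty after finitely many steps.

The \emph{rank} of a point is the largest $k$ such that it lies in $X^{(k)}$. An accumulation point of infinitely many points of rank $k$ has rank above $k$. So the points of maximal rank in a closed set $F$ form a finite set $\Gen(F)$.

For a closed $W\subseteq\HH_r$ and any $Y\subseteq\Omega_r$, write $W\up Y$ for the closed set $\{h\in W\mid Y\subseteq h\}$. The following lemma will compress an arbitrary invariant $Y$ into a bounded conjunction of claims. As with the hull in~\cite{PBEGW}, the point is what the bound does not depend on.

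\begin{lem}\label{lem:compress}
For each orbit-finite family of closed subsets of $\HH_r$ there is a number $b$ such that $|\Gen(W\up Y)|\le b$ for all $W$ in the family and all $Y\subseteq\Omega_r$.
\end{lem}
\begin{proof}
Call a sequence $W,h_1,\dots,h_k$ \emph{tight} if $W$ is in the family, the $h_i$ are distinct members of $W$ of equal rank, and no member of $W$ of higher rank includes $h_1\cap\dots\cap h_k$. Listing $\Gen(W\up Y)$ after $W$ gives a tight sequence. If there were no bound, Lemma~\ref{lem:konig} would give an infinite sequence with tight prefixes. An accumulation point of it lies in $W$ and has higher rank. By Lemma~\ref{lem:majority} it includes a finite intersection of the $h_i$, a contradiction.
\end{proof}

We also need limits of states. Associate with $q\in\Omega$ the clopen set $\hat q=\{h\in\HH\mid q\in h\}$, and let $\TT$ be the closure of $\{\hat q\mid q\in\Omega\}$ in the power set of $\HH$. By Lemma~\ref{lem:majority}, $\TT$ is orbit-finite and each of its members is a clopen subset of $\HH$.

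A \emph{type} of width $r$ is a pair $(t,j)\in\TT\times\{1,\dots,r\}$, and its rank is that of $t$. A claim $(h_1,\dots,h_r)$ \emph{contains} this type if $h_j\in t$. For a fixed type this is a clopen condition on the claim. Exactly one of a claim and its complement contains a given type.

\begin{defi}
The \emph{types of} $Q\subseteq\Omega_r$ are the points in the closure of $\{(\hat q,j)\mid(q,j)\in Q\}$. The set $Q$ has \emph{size at most $(e,m)$} if it has no type of rank above $e$ and at most $m$ types of rank $e$.
\end{defi}

Every type of $Q\cap h$ is a type of $Q$ contained in the claim $h$. Only the empty set has size at most $(0,0)$.

\section{Chains and walkers}\label{sec:chains}

We shall cut a word into pieces and treat each piece as a black box that answers questions about invariants.

\subsection{Blocks and chains}

\begin{defi}
A \emph{block} between widths $r$ and $r'$ consists of a relation $E\subseteq\Omega_r\times\Omega_{r'}$ and a set $\Pi\subseteq\HH_r\times\HH_{r'}$. An \emph{oracle} for it is a function that answers each query $(g,g')\in\HH_r\times\HH_{r'}$ in one of two ways:
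\begin{itemize}
\item by $\yes$, which is allowed only if $E[g]\subseteq g'$;
\item by a closed set $Z\subseteq\HH_r\times\HH_{r'}$ with $\Pi\subseteq Z$ and $(g,g')\notin Z$.
\end{itemize}
\end{defi}

Thus an oracle is sound for $E$ and must confirm every pair in $\Pi$. When it refuses a pair, it rules out a neighbourhood of that pair.

\begin{defi}
A \emph{chain} has \emph{boundaries} $0,\dots,n$, with $n\ge1$, and each boundary $i$ has a width $r_i$. Between boundaries $i-1$ and $i$ there is a block $(E_i,\Pi_i)$ with an oracle. Each interior boundary $0<i<n$ carries a set $Q_i\subseteq\Omega_{r_i}$.

A \emph{path} is a sequence $q_0,\dots,q_n$ with $(q_{i-1},q_i)\in E_i$ for all $i\ge 1$ and $q_i\in Q_i$ for interior $i$. A \emph{derivation} is a sequence $h_0,\dots,h_n$ with $(h_{i-1},h_i)\in\Pi_i$ for all $i\ge 1$. The \emph{composite} of the chain is the block $(E,\Pi)$ in which $E$ relates the ends of paths and $\Pi$ the ends of derivations.
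\end{defi}

The \emph{dual} of a chain is obtained by reversing it and complementing all claims. Since $E[g]\subseteq g'$ holds iff $E^{-1}$ maps the complement of $g'$ into the complement of $g$, the oracles serve for the dual as well.

\subsection{Walkers}

We call a quantity \emph{bounded} if it ranges over an orbit-finite set that does not depend on the particular chain. A class of chains is bounded if its widths, its sets $Q_i$ and the answers of its oracles are bounded. An equivariant function of finitely many bounded quantities is bounded, and so is a set of boundedly many bounded elements.

\begin{defi}
A \emph{walker} is a deterministic Turing machine with one tape cell for each boundary. Its control states and tape symbols form orbit-finite sets, and its transition function is equivariant. Initially each cell holds the data of its boundary, and the ends are marked. In one step the walker may put a finite set of queries to an adjacent block and receive the answers, indexed by the queries. The number of steps it makes in any one cell must be at most a constant.

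A class of chains is \emph{solvable} if a single walker, taking a query as its argument, computes an oracle for the composite of each chain in the class.
\end{defi}

A walker evaluates any equivariant function of bounded data in one step. It can call another walker on a marked interval, using a separate track, provided that each cell takes part in boundedly many calls. It cannot in general enumerate a finite set, since that requires a choice. The next lemma makes this unnecessary.

\begin{lem}\label{lem:parallel}
For each walker and each number $b$, there is a walker that takes a set of at most $b$ arguments and returns the results of the first walker on all of them.
\end{lem}
\begin{proof}
Run one copy for each argument, with a track indexed by that argument. A copy that is not moving with the head has its control state stored on the tape.

At the current cell, advance all copies present in lockstep, pooling their queries, until each has halted or is about to leave. If some copies want to move left, move left with them. Otherwise move right with all copies waiting to do so. No unfinished copy is ever to the left of the head. So when the head is at the last cell and no copy wants to move, all have halted, and one pass collects the results.

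Each left move of the head is a left move of some copy. Hence each cell is visited boundedly often.
\end{proof}

Consequently, if a chain is cut into segments from a solvable class, a walker can treat the segments as blocks with oracles.

\begin{lem}[Search]\label{lem:search}
Given a block with an oracle and a bounded closed set $F$ of pairs of claims, boundedly many queries suffice to find either
\begin{enumerate}
\item a nonempty finite set of pairs in $F$ that the oracle confirms, or
\item a closed set $Z\supseteq\Pi$ that is disjoint from $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $Z$ the set of all pairs. While $F\cap Z$ is nonempty, query all of $\Gen(F\cap Z)$. If some queries are answered $\yes$, return those. Otherwise intersect $Z$ with the answers. This lowers the maximal rank in $F\cap Z$, so the number of rounds is bounded.
\end{proof}

\section{Separation over stable atoms}\label{sec:stable}

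Our goal is to show that every bounded class of chains is solvable. Let $\mathsf S(e,m)$ be this statement for classes in which all sets $Q_i$ have size at most $(e,m)$. We prove it by induction. In the next two subsections we fix $e$ and $m\ge1$ and assume $\mathsf S(e,m-1)$.

\subsection{The sweep}

The central construction moves from left to right and shrinks the sets $Q_i$ as it goes. The part already passed is then covered by the induction hypothesis. The difficulty is to avoid returning to the same place too often.

\begin{lem}[Sweep]\label{lem:sweep}
Consider a bounded class of chains with $n\ge2$, whose interior boundaries also carry bounded closed sets $D_i$ of claims such that
\begin{enumerate}
\item[(a)] $Q_i\cap h$ has size at most $(e,m-1)$ for every $h\in D_i$;
\item[(b)] if $1<i<n$, $(h,h')\in\Pi_i$ and $h'\in D_i$, then $h\in D_{i-1}$.
\end{enumerate}
There is a walker that takes a claim $a$ at boundary $0$, marks a boundary $y\in\{1,\dots,n\}$, and does the following.
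\begin{enumerate}
\item At each $0<i<y$ it writes a set $Q'_i\subseteq Q_i$ of size at most $(e,m-1)$. Every path with $q_0\in a$ has $q_i\in Q'_i$.
\item If $y<n$, it returns a closed set $W$ with $a\notin W$. Every derivation with $h_y\in D_y$ has $h_0\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
We describe a process, prove it correct, and then show that a walker can carry it out.

\topic{Stations}
Some boundaries are \emph{stations}. The first station is $0$ and the last is the current value of $y$. A station $x>0$ holds a closed set $W_x$ of claims, a set $Y_x$ of states, and a natural number called its \emph{age}. It is either \emph{waiting} or \emph{ready}. A new station is waiting, has age $0$, and holds $W_x=D_x$ and $Y_x=\Omega_{r_x}$. Station $0$ is always ready. Put $V_0=\{a\}$, and $V_x=W_x\up Y_x$ for $x>0$.

Initially the stations are $0$ and $y=1$. Throughout, the ready stations precede the waiting ones, and the sets $Q'_i$ have been written for $0<i<y$.

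\topic{A round}
Let $x$ be the first waiting station and $u$ the station before it. Their \emph{window} is the chain between $u$ and $x$, with $Q'_i$ in place of $Q_i$ at its interior boundaries. By $\mathsf S(e,m-1)$ we have an oracle for its composite. Apply Lemma~\ref{lem:search} to $F=V_u\times W_x$.
\begin{itemize}
\item Suppose that confirmed pairs are found. Let $Y$ be the intersection of their second components, and let $O=\Gen(W_x\up Y)$, which is nonempty. Station $x$ receives the \emph{offer} $O$: it replaces $Y_x$ by $Y_x\cap\bigcap O$ and becomes ready.
\item Suppose that a set $Z$ is found. Let
\[W=\{h\mid (h,h')\in Z\text{ for some }h'\in W_x\}.\]
This set is closed by compactness, and it is disjoint from $V_u$. If $u=0$, stop and return $W$. Otherwise $u$ receives a \emph{complaint}: it replaces $W_u$ by $W_u\cap W$ and becomes waiting.
\end{itemize}
The age of the receiving station increases by one. If it now equals the age of the preceding station, and that station is not $0$, the preceding station is deleted.

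When station $y$ receives its first offer, write $Q'_y=Q_y\cap Y_y$ and increase $y$. Stop if $y=n$, and otherwise make $y$ a new station. Note that ages strictly decrease from left to right among the stations other than $0$.

By Lemma~\ref{lem:compress} a first offer is bounded, since it is taken from $D_y$. So the sets $Q'_i$ are bounded, and by (a) they have size at most $(e,m-1)$. The windows therefore lie in one bounded class, fixed in advance, and one walker supplies all their oracles.

\topic{Correctness}
Two invariants hold for all stations $x>0$.

First, every path with $q_0\in a$ has $q_x\in Y_x$. This gives (1) for each $Q'_i$ when it is written. To see that an offer preserves the invariant, take such a path. The state $q_u$ belongs to every member of $V_u$, and the portion of the path between $u$ and $x$ is a path of the window. So $q_x$ lies in the second component of each confirmed pair, and hence in every member of $O$.

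Second, every derivation with $h_y\in D_y$ has $h_x\in W_x$. By (b), this survives the creation of a new station. When a search returns $Z$, such a derivation has $(h_u,h_x)\in Z$ and $h_x\in W_x$, so $h_u\in W$. Thus complaints preserve the invariant, and the case $u=0$ gives (2).

\topic{Ages are bounded}
We show by induction on $k$ that the data of a station of age $k$ lie in an orbit-finite set $\mathcal D_k$. An offer is bounded in terms of the receiver's own set $W_x$, by Lemma~\ref{lem:compress}. This matters, because the sender may be much older. A complaint is computed from the receiver's data, the data of a younger station, and the answers of the window. The number of these answers is bounded in terms of the same data. In both cases the new data lie in an orbit-finite set that depends only on $k$.

The history of a station is thus a sequence of data from $\mathcal D_0,\mathcal D_1,\dots$ in which two kinds of step alternate. An offer intersects $Y_x$ with a nonempty set of members of $W_x$. A complaint shrinks the closed set $W_x$ so that no remaining member includes $Y_x$. These conditions are equivariant. If there were arbitrarily long sequences satisfying them, Lemma~\ref{lem:konig} would give an infinite one.

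Pick a claim $g_j$ from the $j$th offer in this infinite history, and let $g$ be a cluster point of the $g_j$. The successive sets $W_x$ are closed and decreasing, so $g$ lies in all of them. By Lemma~\ref{lem:majority}, $g$ includes a finite intersection of the $g_j$, so it includes $Y_x$ from some time on. The next complaint then removes $g$, a contradiction. Hence all ages are below some constant $R$, and all data of the process are bounded.

\topic{Visits are bounded}
Give station $0$ the age $R$. The \emph{weight} of a block to the left of $y$ is the sum of the ages of the nearest stations on its two sides. Every round except a final one increases the weight of all blocks in its window.

Deleting a station does not decrease any weight. The blocks just to its left get a new right station of the same age, and the blocks just to its right get an older left station. So each block is in at most $2R+1$ windows, counted with repetition. In particular the process stops.

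A round costs boundedly many steps per cell of its window, by Lemmas~\ref{lem:parallel} and~\ref{lem:search}. Successive windows touch or overlap, and a station that may have to be deleted lies in the current or the next window. So the head never needs to leave these windows, and the process is a walker.
\end{proof}

\subsection{Monotone chains}

Let $Q_i$ have size at most $(e,m)$. Call its types of rank $e$ its \emph{top types}, and call a claim at boundary $i$ \emph{full} if it contains all of them. Fullness is a clopen condition. If $h$ is not full, then $Q_i\cap h$ has size at most $(e,m-1)$. If $h$ is full, then $Q_i\setminus h$ has no top types.

\begin{defi}
A chain whose sets $Q_i$ have size at most $(e,m)$ is \emph{monotone} if, whenever $1<i<n$, $(h,h')\in\Pi_i$ and $h$ is full, $h'$ is full as well.
\end{defi}

\begin{lem}\label{lem:monotone}
Every bounded class of monotone chains is solvable.
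\end{lem}
\begin{proof}
Let the query be $(a,b)$. If $n=1$, pass it to the only block. Otherwise run two sweeps.

The first starts from $a$, with $D_i$ the set of claims that are not full. It yields a boundary $y$ and smaller sets at the interior boundaries $i<y$. If $y<n$, it also yields a closed set $W\not\ni a$ such that every derivation with $h_0\notin W$ has $h_y$ full.

The second runs on the dual chain. It starts from the complement of $b$, with $D_i$ the complements of the full claims. In terms of the original chain, it yields a boundary $x\in\{0,\dots,n-1\}$ and smaller sets at the interior boundaries $i>x$, which are respected by all paths ending outside $b$. If $x>0$, it also yields a closed set $W'\not\ni b$ such that every derivation with $h_x$ full has $h_n\in W'$.

Suppose $y\le x$. By monotonicity, a derivation with $h_0\notin W$ has $h_x$ full, and hence has $h_n\in W'$. So we may answer with the closed set
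\[\{(h,h')\mid h\in W\text{ or }h'\in W'\}.\]

Suppose $x<y$. Use the sets of the first sweep at $i<y$ and those of the second at $i\ge y$. The resulting chain has the same derivations, and the same paths from $a$ to the complement of $b$. Its sets have size at most $(e,m-1)$. Answer the query for this chain, using $\mathsf S(e,m-1)$, and return that answer.
\end{proof}

\subsection{The induction}

\begin{prop}\label{prop:solvable}
Every bounded class of chains is solvable.
\end{prop}
\begin{proof}
For $\mathsf S(0,0)$, pass the query on if $n=1$. Otherwise there are no paths, and $\yes$ is a correct answer. The statement $\mathsf S(e+1,0)$ follows from $\mathsf S(e,m)$ for all $m$, because in a bounded class the number of top types is bounded. Ranks are bounded too. So it remains to derive $\mathsf S(e,m)$ from $\mathsf S(e,m-1)$.

For each block $(E,\Pi)$ between interior boundaries $i-1$ and $i$, apply Lemma~\ref{lem:search} to the set of pairs $(h,h')$ with $h$ full and $h'$ not full. If it returns a set $Z$, the block satisfies the condition for monotonicity, and we leave it alone.

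Otherwise let $I$ and $I'$ be the intersections of the first and of the second components of the confirmed pairs. Then $E[I]\subseteq I'$. Insert a new boundary of width $r_{i-1}+r_i$ into the block, carrying the set
\[Q^*=(Q_{i-1}\setminus I)\sqcup(Q_i\cap I').\]
The first part has no top types and the second has at most $m-1$, so $Q^*$ has size at most $(e,m-1)$.

Write $q$ and $\overline{q'}$ for states in the first and second summand. The two halves of the block are
\[
\begin{aligned}
E^-&=\{(q,q)\mid q\in\Omega_{r_{i-1}}\}\cup\{(q,\overline{q'})\mid (q,q')\in E\},\\
\Pi^-&=\{(h,h\sqcup h')\mid(h,h')\in\Pi\},\\
E^+&=E\cup\{(\overline{q'},q')\mid q'\in\Omega_{r_i}\},\\
\Pi^+&=\{(h\sqcup h',h')\mid(h,h')\in\Pi\}.
\end{aligned}
\]
A pair $(q,q')\in E$ has $q\notin I$ or $q'\in I'$. So every old path extends to a new path through $Q^*$, and every old derivation extends as well. An oracle for the new composite is therefore an oracle for the old one.

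The halves have oracles. Consider a query $(g,g_1\sqcup g_2)$ to the first half. If $g\ne g_1$, answer with the closed set of all $(h,h_1\sqcup h_2)$ such that $h=h_1$. Otherwise ask the original block about $(g_1,g_2)$. Pass on a $\yes$, and turn an answer $Z$ into the set of all $(h,h_1\sqcup h_2)$ with $(h_1,h_2)\in Z$. The second half is symmetric. A walker can simulate the new cell inside an old one.

Now cut the chain at all the new boundaries. The segments form a bounded class of monotone chains, so by Lemma~\ref{lem:monotone} they can be used as blocks with oracles. These blocks form a chain from a bounded class, and its interior sets have size at most $(e,m-1)$. We finish by applying $\mathsf S(e,m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
A nonempty word $\sigma_1\cdots\sigma_n$ gives a chain of width $1$ with $Q_i=\Omega$ and $E_i=E_{\sigma_i}$. Let $\Pi_i$ be the closed set of all pairs $(h,h')$ with $E_i[h]\subseteq h'$. The oracle answers $\yes$ on $\Pi_i$ and returns $\Pi_i$ elsewhere. These chains form a bounded class.

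Run the walker of Proposition~\ref{prop:solvable} on the query $(\mathit{Init},\mathit{Rej})$, and accept if the answer is $\yes$. Accept the empty word iff $A$ does. If the answer is $\yes$, then $B$ rejects the word. If $A$ has an accepting run $p_0,\dots,p_n$, then by~\eqref{eq:hull}
\[\mathit{Init},\ H_{p_1},\ \dots,\ H_{p_{n-1}},\ \mathit{Rej}\]
is a derivation, so the answer must be $\yes$. Thus the accepted language is a separator.

It remains to turn the walker into an automaton, which we do by crossing sequences~\cite{Hennie}. Each oracle is an equivariant function of a letter. So we have an ordinary deterministic equivariant machine working between two end markers, with bounded visits. Let it start on the left marker and halt on the right one.

A state of the automaton is a sequence, of bounded length, of the control states in which the head crosses the gap between two cells. A transition on $\sigma$ replays the life of one cell. The cell initially holds $\sigma$, and it must consume and produce exactly the entries of the two adjacent sequences, in order. Initial and final states are defined in the same way from the marker cells.

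The actual computation gives a run. Conversely, given a run, induction on time shows that the actual computation follows its sequences. When the machine halts, the last sequence is exhausted. Once the sequence to the right of a cell is exhausted, so is the one to its left. Hence the run is the one given by the computation, and it is unique. Requiring the machine to accept, or to reject, gives unambiguous automata for the separator and for its complement.
\end{proof}

\section{Unstable atoms}\label{sec:unstable}

We now assume that $\A$ is unstable and has small closures. By Shelah's theorem~\cite[Theorem~II.4.7]{Shelah}, an unstable theory has the independence property or the strict order property. In our terms, one of the following holds.
\begin{enumerate}
\item[(IP)] There is an equivariant relation $R\subseteq X\times Y$ between orbit-finite sets such that, for every $n$, there are $x_1,\dots,x_n\in X$ for which every subset of $\{1,\dots,n\}$ has the form $\{i\mid R(x_i,y)\}$.
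\item[(SOP)] There is an equivariant strict partial order $<$ on an orbit-finite set $X$ with arbitrarily long chains.
\end{enumerate}
In both cases we shall contradict the following observation.

\begin{lem}\label{lem:finite}
Fix an unambiguous automaton. If the letters of a finite alphabet $\Delta$ are supported by a set of $O(n)$ atoms, then only $2^{o(n)}$ states occur in accepting runs on words over $\Delta$.
\end{lem}
\begin{proof}
An automorphism that fixes these atoms fixes the word, and hence its unique accepting run. So the atoms support every state of the run.
\end{proof}

\subsection{Independence}

Assume (IP), and consider words $u\#w$ with $u,w\in X^*$. Let $A$ guess $y$ and check that $R(x,y)$ holds for all letters $x$ of $u$ and for no letter of $w$. Let $B$ check that $u$ and $w$ have a common letter. Their languages are disjoint.

For $I\subseteq\{1,\dots,n\}$ let $u_I$ list the $x_i$ with $i\in I$. A separator accepts $u_I\#u_J$ iff $I$ and $J$ are disjoint. For each $I$, take the state after $\#$ in the accepting run for $I$ and its complement. If $I$ and $I'$ give the same state, exchanging suffixes shows $I\subseteq I'$ and $I'\subseteq I$. So there are $2^n$ states, contrary to Lemma~\ref{lem:finite}.

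\subsection{Order}\label{sec:order}

Assume (SOP). We use the order as a way to match nested brackets with one register. The letters are $0$, $1$, and
\[\opn(v,x),\qquad \md(v,y,x'),\qquad \cls(v,y'),\]
where $v\in X$ is the \emph{level} of the letter and $x,y,x',y'\in\{1,\dots,8\}$ are digits. A \emph{gate} is a word
\[\opn(v,x)\ u\ \md(v,y,x')\ w\ \cls(v,y').\]
Its \emph{children} are $u$ and $w$, and its \emph{pattern} is $(x,y,x',y')$. The pattern is \emph{good} if $x=y$ or $x'=y'$.

\begin{defi}
Fix a chain $v_1<\dots<v_n$. Let $K_0=1^+$, and let $L_0$ consist of the words over $\{0,1\}$ that contain $0$. For $k\ge1$, a gate of level $v_k$ is
\begin{itemize}
\item \emph{true} if both children are in $K_{k-1}$ and the pattern is good;
\item \emph{false} if both children are in $K_{k-1}$ and the pattern is not good, or if both children are in $L_{k-1}$.
\end{itemize}
Let $K_k$ consist of the nonempty products of true gates of level $v_k$. Let $L_k$ consist of the products of true and false gates of level $v_k$ with at least one false factor.
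\end{defi}

The automaton $A$ inspects one child of each gate and compares the digits around the other. The automaton $B$ looks for a false gate. A state with a parameter $v$ is a \emph{skipping state}. It loops on $0$, on $1$, and on all letters of level below $v$. The only other transitions are those listed below.

The initial and final state of $A$ is $\chk$. It loops on $1$ and on all $\opn$ and $\cls$ letters. In addition,
\begin{align*}
&\chk\trans{\opn(v,x)}a_1(v,x)\trans{\md(v,x,x')}\chk,\\
&\chk\trans{\md(v,y,x')}a_2(v,x')\trans{\cls(v,x')}\chk.
\end{align*}
The initial state of $B$ is $\seek$ and its final state is $\found$. Both loop on $0$ and $1$. For $s\in\{\seek,\found\}$ there are transitions
\begin{align*}
&\seek\trans{0}\found,\qquad \seek\trans{\opn}\seek,\qquad \found\trans{\md}\seek,\qquad \found\trans{\cls}\found,\\
&\seek\trans{\opn(v,x)}b_1(v,x)\trans{\md(v,y,x'),\ y\ne x}b_2(v,x')\trans{\cls(v,y'),\ y'\ne x'}\found,\\
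&s\trans{\opn(v,x)}c_1(v,s)\trans{\md(v,y,x')}c_2(v,s)\trans{\cls(v,y')}s.
\end{align*}
By induction on $k$, $A$ accepts $K_k$ and $B$ accepts $L_k$. The automata do not check that their input is well nested, so disjointness needs a proof.

\begin{lem}\label{lem:disjoint}
$L(A)\cap L(B)=\emptyset$.
\end{lem}
\begin{proof}
Take a shortest word with runs from $(\chk,\seek)$ to $(\chk,\found)$. It is nonempty. It suffices to show that the runs return to $(\chk,\seek)$ after a nonempty prefix.

The first letter is not $0$, on which $A$ blocks, nor a $\md$ or $\cls$ letter, on which $B$ blocks. If it is $1$, or an $\opn$ letter on which both automata stay, we are done. Otherwise it is $\opn(v,x)$ and at least one automaton starts to skip. While it skips, the other reads only letters of level at most $v$. Moreover, a skipping state with a parameter below $v$ blocks on a letter of level $v$. There are three cases.
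\begin{itemize}
\item $B$ moves to $c_1(v,\seek)$. It returns to $\seek$ on a letter $\cls(v,y')$, after which $A$ can only be in $\chk$.
\item $B$ moves to $b_1(v,x)$. It later reads $\md(v,y,x')$ and $\cls(v,y')$ with $y\ne x$ and $y'\ne x'$. To survive the first of these, $A$ must move from $\chk$ to $a_2(v,x')$. It then blocks on the second, so this case is impossible.
\item $B$ stays and $A$ moves to $a_1(v,x)$. Then $A$ returns to $\chk$ on a $\md$ letter of level $v$, on which $B$ can only move from $\found$ to $\seek$. \qedhere
\end{itemize}
\end{proof}

An unambiguous automaton cannot freely choose which child to inspect. We show that it must instead carry digits through children that it inspects, and that this multiplies its states at every level.

\begin{lem}\label{lem:lower}
An unambiguous finite automaton that accepts all of $K_n$ and none of $L_n$ has at least $(6/5)^n$ states.
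\end{lem}
\begin{proof}
Discard the states that are on no accepting run. Then each word labels at most one path between any two states, so the path-counting matrices $M(w)$ form a finite semigroup.

\topic{Fixed states}
We begin with standard facts on such semigroups~\cite[Chapter~9]{BPR}. Choose $e_k\in K_k$ so that $M(e_k)$ is an idempotent in the minimal ideal of $M(K_k)$. The matrices $M(e_kwe_k)$ with $w\in K_k$ then form a group with identity $M(e_k)$. Call a state \emph{$k$-fixed} if $e_k$ labels a loop at it.

The middle state of any path labelled $e_ke_k$ is $k$-fixed. Indeed, its ends are also joined by a high power of $e_k$, on which some state repeats. By idempotence that state is $k$-fixed and is the middle of a path labelled $e_ke_k$ with the same ends, and this path is unique. Also, $e_k$ labels no path between distinct $k$-fixed states, since $e_ke_k$ would then label two.

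It follows that restriction to the $k$-fixed states is multiplicative on the group and sends its identity to the identity matrix. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. So each word $e_kwe_k$ with $w\in K_k$ permutes the $k$-fixed states.

Call a $k$-fixed state \emph{$k$-pure} if no word of $L_k$ labels a loop at it, and let $s_k$ be the number of these states. The permutations preserve purity, since they have finite order and $L_k$ is closed under multiplication by $K_k$. An accepting run on a high power of $e_n$ passes through an $n$-fixed state between two factors. This state is $n$-pure, or else we could insert a loop and accept a word of $L_n$. Hence $s_n\ge1$. It suffices to prove $s_{k-1}\ge\frac65 s_k$.

\topic{Exchanging paths}
Put $s=s_k$, $s'=s_{k-1}$ and $f=e_{k-1}$. For a pattern $z=(x,y,x',y')$ let
\[w_z=e_k\ \opn(v_k,x)\ ff\ \md(v_k,y,x')\ ff\ \cls(v_k,y')\ e_k.\]
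For good $z$, a \emph{$z$-path} is a path labelled $w_z$ between $k$-pure states. There are exactly $s$ of them. Each can be closed to a loop by a power of $w_z$. Its \emph{first} and \emph{second centre} are its states in the middle of the two children. Both are $(k-1)$-fixed. We need three observations.
\begin{enumerate}
\item[(i)] At least one centre of a $z$-path is $(k-1)$-pure. Otherwise we insert loops from $L_{k-1}$ at both centres. This makes the gate false and gives a loop from $L_k$ at a $k$-pure state.
\item[(ii)] Distinct $z$-paths have distinct first centres and distinct second centres. Otherwise exchanging their ends would contradict the fact that $w_z$ acts as a permutation.
\item[(iii)] If a $z$-path and a $z'$-path have the same first centre, or the same second centre, then both patterns obtained by exchanging their ends at that centre are good. Otherwise the two new paths, together with the words that close the old ones, form a loop from $L_k$ at a $k$-pure state.
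\end{enumerate}

\topic{Counting}
For a digit $t$, let $I_t$ be the set of $(k-1)$-pure first centres of paths with patterns $(t,t,x',y')$, where $x'\ne y'$. By (iii) the eight sets $I_t$ are disjoint. Fix $t$ with $|I_t|\le s'/8$. Symmetrically, fix $t'$ such that at most $s'/8$ pure states are second centres of paths with patterns $(x,y,t',t')$, where $x\ne y$. Choose digits $d\ne t$ and $d'\ne t'$, and put
\[
\begin{array}{lll}
z_1=(t,t,t',d'), & z_2=(t,t,d',t'), & z=(t,t,t',t'),\\
z_3=(t,d,t',t'), & z_4=(d,t,t',t').
\end{array}
\]
By (i) and (ii), at least $s-s'/8$ pure states are second centres of $z_1$-paths, and the same holds for $z_2$. So at least
\[c=2(s-s'/8)-s'\]
states are second centres for both. At each of them, join the beginning of the $z_1$-path to the end of the $z_2$-path. This gives at least $c$ different $z$-paths, each sharing its first centre with a $z_1$-path.

Symmetrically, at least $c$ states are first centres for both $z_3$ and $z_4$. Joining beginnings of $z_3$-paths to ends of $z_4$-paths gives at least $c$ different $z$-paths, each sharing its first centre with a $z_4$-path.

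No $z$-path is of both kinds. Otherwise a $z_4$-path and a $z_1$-path would share their first centre. Exchanging their ends would give the pattern $(d,t,t',d')$, contrary to (iii). Hence $2c\le s$, that is, $4s-\frac52s'\le s$. This gives $s'\ge\frac65s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
The case (IP) was treated above. In the case (SOP), the two automata have disjoint languages by Lemma~\ref{lem:disjoint}. The letters used in $K_n$ and $L_n$ are supported by $O(n)$ atoms. An unambiguous separator would therefore contradict Lemmas~\ref{lem:finite} and~\ref{lem:lower}.
\end{proof}

\section{Applications}\label{sec:applications}

The two theorems together give a classification.

\begin{cor}
An $\omega$-categorical structure with small closures has the separation property iff it is stable.
\end{cor}

\topic{Stable domains}
Theorem~\ref{thm:stable} does not need small closures. Besides the pure set, it applies to an equivalence relation with infinitely many infinite classes, to finite hierarchies of such relations, and to the countably infinite vector space over a finite field. In the last of these, $n$ atoms can define exponentially many elements, and least supports fail~\cite{KKLOT}. Applying the theorem and its proof to a language and its complement gives the following.

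\begin{cor}
Over a stable $\omega$-categorical structure, the following are equivalent for a language $L$.
\begin{enumerate}
\item Both $L$ and its complement are recognised by automata.
\item Both are recognised by unambiguous automata.
\item $L$ is decided by a deterministic equivariant Turing machine, with orbit-finite states and tape alphabet, that stays between end markers and makes boundedly many steps in each cell.
\end{enumerate}
\end{cor}

\topic{Ordered data}
The ordered rationals, the random graph and the universal homogeneous partial order are unstable and have least supports~\cite{BKL,KKLOT}. So none of them has the separation property. Over $(\mathbb Q,<)$ we can take $X=\mathbb Q$ in Section~\ref{sec:order}. The two automata then have one register, which is loaded only from the input. No unambiguous automaton separates them, however many registers and guesses it uses.

\topic{The random graph}
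Here we can take $R$ to be adjacency in (IP). Any two disjoint finite sets are split by the neighbourhood of some vertex. So the two languages of that construction are complementary among words of the form $u\#w$. We obtain a language that is not unambiguous, although both it and its complement are recognised by automata.

\section{Related work}\label{sec:related}

\topic{Register automata}
The conjecture is due to Colcombet~\cite{Col12,Col15}; see~\cite{Pio} for its status. The closest published positive result is by Klin, Lasota and Toru\'nczyk~\cite{KLT}. They show that if a language and its complement are recognised by register automata without guessing, then the language is deterministic. Our Theorem~\ref{thm:stable} allows guessing and concerns arbitrary disjoint pairs. The example in the introduction shows that a deterministic one-way automaton cannot then be expected.

\topic{Communication complexity}
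Aho, Ullman and Yannakakis~\cite{AUY} showed that short certificates for both answers give a short deterministic protocol between two parties. Yaghoubi, Boja\'nczyk, Lopez and Stefa\'nski~\cite{YBLS} obtain constant-round protocols for unambiguous register automata by a sunflower argument. Lemma~\ref{lem:search} is in the same spirit, with rank as the measure of progress. Such protocols deal with one cut of the word. An automaton needs compatible bounded information at all cuts, and this is what Lemma~\ref{lem:sweep} provides.

G\"o\"os, Kiefer and Yuan~\cite{GKY} use communication complexity to refute Colcombet's conjecture that finite automata have unambiguous separators of polynomial size. For Theorem~\ref{thm:unstable} we need a hard family that is defined by a single pair of register automata. Lemma~\ref{lem:lower} therefore uses nested gates and the theory of unambiguous monoids of relations~\cite{BPR}.

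\topic{Invariants and learning}
The use of hulls, and of conjunction in place of choice, comes from~\cite{PBEGW}. The ranks and Lemma~\ref{lem:majority} are classical stability theory~\cite{Shelah,Pillay}. The exchange of offers and complaints resembles query learning, whose link with stability is described by Chase and Freitag~\cite{CF}. It also resembles the backward propagation of proof obligations in Bradley's IC3~\cite{Bradley}. The ages of stations were suggested by the levels in the online interval colouring of Kierstead and Trotter~\cite{KT}.

\section{Conclusion}\label{sec:conclusion}

Unambiguous separation holds over all stable $\omega$-categorical atoms, and among structures with small closures it holds over no others. Stability makes the limits of invariants orbit-finite, and it bounds the number of times an invariant must be revised. An order, on the other hand, lets one register follow nesting of any depth, which unambiguous automata cannot always match.

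Several questions remain. Our counterexamples rely on small closures, so we have not decided the case of structures such as the atomless Boolean algebra. Over the ordered rationals we do not know whether a language must be unambiguous when both it and its complement are recognisable. Finally, the bounds in Section~\ref{sec:stable} come from K\"onig's lemma, and we have no useful estimate of the size of the separator.

\end{document}
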